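\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\def\sph{{\mathbf S}^3}
\def\HH{{\mathbf H}^3}
\def\CC{{\mathbf C}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Local knots and isometries of link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Paoluzzi and Porti which realizes any
finite group as the group of orientation-preserving isometries, acting freely,
of a hyperbolic link complement in the $3$-sphere.
\end{abstract}

\section{Introduction}

The isometry group of a hyperbolic $3$-manifold is finite. (Throughout,
hyperbolic manifolds are complete and of finite volume; see \cite{R} for
background.) For the complement of a knot in $\sph$, this group is cyclic or
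dihedral, and it may well be trivial.

\begin{Definition}
A hyperbolic knot in $\sph$ is \emph{asymmetric} if the identity is the only
isometry of its complement.
\end{Definition}

An isometry of a link complement, on the other hand, need not send meridians
to meridians, so it need not extend to $\sph$. \emph{Which groups occur for
links?} Paoluzzi and Porti \cite[Theorem~1]{PP} showed that all finite groups
do. We reprove their theorem, with the small addition that no isometry
reverses the orientation.

\begin{Theorem}\label{thm}
For every finite group $G$ there is a hyperbolic link $L\subset\sph$ such that
$$
\Isom^+(\sph\setminus L)=\Isom(\sph\setminus L)\cong G,
$$
and this group acts freely on $\sph\setminus L$.
\end{Theorem}

That all finite groups are isometry groups of closed hyperbolic $3$-manifolds
is due to Kojima \cite{Ko}; other proofs are in \cite{BeL} and \cite{CFMP}.
Kawauchi's imitation theory \cite{Ka} also controls the isometry groups of
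coverings. The only published proof that we know for links in $\sph$ is the
original one. It builds a rigid handlebody piece by equivariant drilling and
hyperbolic Dehn surgery, classifies certain totally geodesic pairs of pants in
that piece, and then analyses how its boundary can meet its image under an
isometry.

The proof below uses no hyperbolic Dehn surgery, no short geodesics and no
totally geodesic surfaces. We tie an asymmetric knot $A$ in a small ball, and
keep all the other components of the link \emph{null-homotopic in}
$\sph\setminus A$. The group of $A$ is then obtained from that of the link by
killing the whole peripheral subgroups of the other cusps. This description
does not mention meridians, so every isometry that preserves the cusp of $A$
acts on the group of $A$, whether or not it extends to $\sph$. This forces it
to be the identity.

Several ideas are borrowed. Proposition~\ref{prop} and the use of Myers'
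theorem in the quotient come from \cite[Proposition~2]{PP}. Asymmetric knots
in freely permuted balls appear in \cite[Proposition~1]{PP}, where they control
the symmetries of a pair $(\sph,L)$. For isometries, that paper sets the device
aside, because drilling can create new ones; the null-homotopy condition and a
choice of linking numbers are what overcome this. Aitchison
\cite[Theorem~6]{A} used, for another purpose, the fact that the group obtained
by killing peripheral subgroups survives Myers' construction. The end of the
proof of Lemma~\ref{lem:stabilizer} adapts Borel's argument on finite group
actions on aspherical manifolds (see \cite{CR}).

Apart from Mostow--Prasad rigidity \cite{Pr}, we quote three results.

\begin{enumerate}
\item[(a)] (Lickorish \cite{L}, Wallace \cite{W}.) \emph{Every closed,
connected, orientable $3$-manifold contains a non-empty link whose exterior is
diffeomorphic to the exterior of a link in $\sph$.}

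\item[(b)] (Myers \cite[Theorem~1.1]{My}, with Thurston's hyperbolization
theorem \cite{T}.) \emph{Let $N$ be a compact, connected, orientable
$3$-manifold whose boundary consists of tori. Every loop in the interior
$\mathring N$ is freely homotopic to a knot whose complement in $\mathring N$
is hyperbolic.}

\item[(c)] \emph{There exists an asymmetric hyperbolic knot in $\sph$.} The
knot $9_{32}$ is an example \cite{KS,HW}; others are constructed in \cite{BaL}.
\end{enumerate}

The original proof also relies on (a) and on the theorems of Myers and
Thurston. The only new input is (c), and one knot serves for all groups $G$.
We build the link in Section~\ref{section:link} and determine its isometries
in Section~\ref{section:isometries}.

\section{Building the link}
\label{section:link}

We first produce an action, without regard to geometry.

\begin{Proposition}\label{prop}
Every finite group $G$ acts freely, preserving the orientation, on the exterior
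$E$ of some non-empty link $L_0\subset\sph$.
\end{Proposition}

\begin{proof}
Since $G$ is a quotient of a finitely generated free group, it is the deck
group of a connected regular covering $p\colon M\to M/G$ of a connected sum of
copies of ${\mathbf S}^1\times{\mathbf S}^2$. Let $J\subset M$ be a link given
by (a). By general position, after a small isotopy of $J$ the map $p|_J$ is an
embedding. Then $p^{-1}(p(J))$ is a $G$-invariant link having $J$ as a sublink.
Let $E$ be the complement of an invariant open tubular neighborhood of it.
As $E$ is obtained by drilling curves out of the exterior of $J$, it is again
the exterior of a link in $\sph$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm}.}
Take $L_0$ and $E\subset\sph$ as in Proposition~\ref{prop}, and orient $L_0$.
For $Y\subset E$, write $GY$ for the union of the translates $gY$, $g\in G$.
Choose:
\begin{itemize}
\item a closed ball $B\subset\mathring E$ whose $|G|$ translates are pairwise
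disjoint;
\item a knot $A\subset\mathring B$ which, as a knot in $\sph$, is hyperbolic
and asymmetric;
\item a loop $c\subset\mathring E\setminus GB$ having linking number $1$ with
every component of $L_0$, for instance a product of meridians.
\end{itemize}
Let $E'$ be the result of removing from $E$ an invariant open tubular
neighborhood of $GA$ contained in $GB$. By (b), the image of $c$ in $E'/G$ is
homotopic to a knot $\bar K$ with hyperbolic complement. Lift this homotopy to
$E'$, starting from $c$. It ends at a knot $K$ which projects homeomorphically
onto $\bar K$, and the preimage of $\bar K$ is the link $GK$. Set
$$
L=L_0\cup GA\cup GK,\qquad X=\sph\setminus L.
$$
We identify $X$ with $\mathring E'\setminus GK$, a regular covering of the
complement of $\bar K$ with deck group $G$. Thus $X$ is hyperbolic, and $G$
acts on it freely by orientation-preserving isometries.

\begin{Lemma}\label{lem:link}
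The link $L$ has the following properties:
\begin{enumerate}
\item Every component other than $A$ is null-homotopic in $\sph\setminus A$.
\item The knot $K$ has linking number $1$ with every component of $L_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The components of $L_0$ and the knots $gA$, $g\neq1$, lie in $\sph\setminus B$.
Each $gK$ is homotopic in $E'\subset\sph\setminus A$ to $gc$, which also lies
in $\sph\setminus B$. Since $\sph\setminus B$ is simply connected and misses
$A$, the first property follows. The second holds because $K$ is homotopic to
$c$ in $\sph\setminus L_0$.
\end{proof}

\section{Ruling out other isometries}
\label{section:isometries}

We now show that $\Isom(X)=G$. Isometries are allowed to reverse the
orientation, and each cusp of $X$ is named after the corresponding component
of $L$.

\begin{Lemma}\label{lem:orbit}
Every isometry of $X$ permutes the cusps $gA$, $g\in G$.
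\end{Lemma}

\begin{proof}
Call a cusp with torus section $T$ \emph{unlinked} if $H_1(T)\to H_1(X)$ is not
injective. Every isometry, and in particular every element of $G$, permutes the
unlinked cusps. The meridians $\mu_C$ of the components $C$ of $L$ form a basis
of $H_1(X)$, in which the preferred longitude of $C$ equals
$\sum_{C'\neq C}\lk(C,C')\,\mu_{C'}$. So the cusp $C$ is unlinked if and only
if $\lk(C,C')=0$ for all $C'\ne C$. By Lemma~\ref{lem:link}, the cusp $A$ is
unlinked, while $K$ and the components of $L_0$ are not (recall that
$L_0\neq\emptyset$). Translating by $G$, we see that the unlinked cusps are
exactly the $gA$.
\end{proof}

Put $\Gamma=\pi_1(X)$ and $\Pi=\pi_1(\sph\setminus A)$, and let
$\rho\colon\Gamma\to\Pi$ be induced by the inclusion.

\begin{Lemma}\label{lem:kernel}
The map $\rho$ is onto, and its kernel is normally generated by the peripheral
subgroups of the cusps other than $A$.
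\end{Lemma}

\begin{proof}
By van Kampen's theorem, $\rho$ is onto and its kernel is normally generated by
the meridians of the components $C\neq A$. A longitude of such a component is
freely homotopic to $C$ in $\sph\setminus A$, so by Lemma~\ref{lem:link} it
lies in the kernel too.
\end{proof}

Since $A$ is a hyperbolic knot, its peripheral torus is $\pi_1$-injective and
$\Pi$ has trivial center. A peripheral subgroup of $\Pi$ is its own normalizer,
being the full stabilizer of its unique fixed point at infinity. Since $A$ is
asymmetric, every automorphism of $\Pi$ is inner, by Mostow--Prasad rigidity.

\begin{Lemma}\label{lem:stabilizer}
An isometry $\varphi$ of $X$ which preserves the cusp $A$ is the identity.
\end{Lemma}

\begin{proof}
Write $X=\HH/\Gamma$ in the upper half-space model, with $\infty$ corresponding
to the cusp $A$. The stabilizer $P$ of $\infty$ in $\Gamma$ is a lattice of
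translations of $\CC$, and $\rho$ maps $P$ isomorphically onto a peripheral
subgroup of $\Pi$.

Choose a lift $f\in\Isom(\HH)$ of $\varphi$ which fixes $\infty$. It normalizes
$\Gamma$ and $P$. As $\varphi$ permutes the cusps other than $A$,
Lemma~\ref{lem:kernel} shows that $f$ also normalizes $\ker\rho$. Conjugation
by $f$ therefore induces an automorphism of $\Pi$ preserving $\rho(P)$. This
automorphism is conjugation by an element of $\Pi$, which normalizes $\rho(P)$
and hence equals $\rho(u)$ for some $u\in P$. Replacing $f$ by the lift
$u^{-1}f$, we obtain
\begin{equation}\label{eq}
\rho(f\gamma f^{-1})=\rho(\gamma)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

Since $\rho$ is injective on $P$, equation \eqref{eq} implies that $f$ commutes
with every element of $P$. So $f$ acts on $\CC$ as a similarity whose linear
part fixes a lattice pointwise; that is, $f$ is a translation.

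As $\Isom(X)$ is finite, some power $f^n$, $n\geq1$, belongs to $\Gamma$, and
thus to $P$. Applying \eqref{eq} $n$ times shows that $\rho(f^n)$ is central in
$\Pi$, hence trivial. By injectivity on $P$ again, $f^n=1$. A translation of
finite order is trivial, so $f$ and $\varphi$ are the identity.
\end{proof}

Let $\varphi$ be any isometry of $X$. By Lemma~\ref{lem:orbit}, it sends the
cusp $A$ to $gA$ for some $g\in G$. By Lemma~\ref{lem:stabilizer},
$g^{-1}\varphi$ is the identity. Hence $\Isom(X)=G$. Since $G$ acts freely and
preserves the orientation, Theorem~\ref{thm} is proved.
\qed

\end{document}
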